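\documentclass[11pt,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Br}{\mathcal{B}}
\begin{document}

\title{Dineutrino Predictions from Minimal Flavor Violation with Down-Type Yukawas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the predictions of minimal flavor violation (MFV) for dineutrino decays to a non-vanishing down-type Yukawa matrix.
Existing analyses find $\Br(B^+\to K^+\nu\bar\nu)/\Br(B^0\to K^{*0}\nu\bar\nu)$ at or near its Standard Model value $0.52$, which puts heavy new physics with MFV in conflict with the Belle II excess.
We show that this does not follow from the flavor symmetry.
A sum rule ties the right-handed $b\to s$ coupling to flavor-diagonal Drell-Yan couplings with a factor $m_b/m_s$, so that data leave room for right-handed amplitudes larger than the Standard Model one.
We construct a renormalizable, weakly coupled leptoquark model with MFV that generates such amplitudes through a mass hierarchy, and solve it in closed form.
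The ratio then ranges from $0.17$ to $1.3$.
A benchmark gives $\Br(B^+\to K^+\nu\bar\nu)=1.2\cdot10^{-5}$, in agreement with the experimental average, together with a nearly unchanged $K^*$ mode and a $10\%$ increase of $K^+\to\pi^+\nu\bar\nu$.
We derive relations between $b\to s$ and $b\to d$ modes that replace the fixed ratio as a test of MFV.
For vanishing down-type Yukawas we show that a class of completions without new vector bosons enhances the rates by at most $2\%$.
\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) describes quark flavor transitions very well, although it does not explain their pattern.
New physics (NP) at a few TeV must therefore have a special flavor structure.
The most economical choice is minimal flavor violation (MFV) \cite{DAmbrosio}, in which the Yukawa matrices remain the only sources of flavor breaking.
Within the Standard Model effective theory (SMEFT) it connects collider and flavor data and leads to predictions for rare decays.

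Grunwald, Hiller, Kr\"oninger and Nollen \cite{GHKN} combined beauty, top, $Z$ and Drell-Yan measurements in this framework, keeping only the top Yukawa coupling.
They obtained the $68\%$ interval $2.26\cdot10^{-6}\le\Br(B^+\to K^+\nu\bar\nu)\le5.78\cdot10^{-6}$ and
\begin{equation}
\frac{\Br(B^+\to K^+\nu\bar\nu)}{\Br(B^0\to K^{*0}\nu\bar\nu)}=0.52\pm0.06\,,
\label{eq:old}
\end{equation}
independently of the Wilson coefficients.
Belle II has since measured $\Br(B^+\to K^+\nu\bar\nu)=(2.3\pm0.7)\cdot10^{-5}$, and the average with earlier searches is $(1.3\pm0.4)\cdot10^{-5}$ \cite{BelleII}.
The vector mode is limited to $\Br(B^0\to K^{*0}\nu\bar\nu)<1.8\cdot10^{-5}$ at $90\%$ CL \cite{Belle}.

Later work has confirmed \eqref{eq:old} under weaker assumptions.
The ratio is unchanged for general lepton flavor \cite{GHKN2,Hou}, and Ref.~\cite{Hou} concludes that the SMEFT explanation of the Belle II result is excluded in MFV.
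With a large bottom Yukawa \cite{GMFV}, right-handed currents are taken to be suppressed by $m_s/m_b$ \cite{DFKN}, and the recent analysis \cite{AB} finds only a small departure from \eqref{eq:old}.
Right-handed currents with $\tau$ neutrinos are known to describe the excess \cite{BGH,ABPRS}, for instance through the leptoquark $\tilde R_2$ \cite{HMV,MNST}, but with quark couplings chosen freely.
MFV explanations have used new light particles \cite{Hou,MOST}.

Here we work out the dineutrino predictions of MFV when the down-type Yukawas are kept, and find that right-handed currents can dominate.
Any coupling matrix can be written as an MFV polynomial with sufficiently large, tuned coefficients \cite{CNS}.
Our point is different: the required structure follows from a renormalizable Lagrangian with at most two Yukawa insertions per term and couplings of order one, and it remains predictive for $b\to d$ and $s\to d$ transitions.
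Leptoquarks with MFV were studied in \cite{DD}, and Yukawa-dependent mass spectra are familiar from gauged flavor models \cite{GRV}.
We are not aware of an earlier use of these ingredients to lift the $m_s/m_b$ suppression.

We set up the effective theories in Sec.~\ref{sec:EFT} and analyze the MFV expansion in Sec.~\ref{sec:MFV}.
The model is solved in Sec.~\ref{sec:model} and confronted with data in Sec.~\ref{sec:data}.
Sec.~\ref{sec:concl} contains our conclusions, and Sec.~\ref{sec:aux} the inputs and some algebra.

\section{Effective Field Theory Frameworks}
\label{sec:EFT}

\subsection{Standard Model Effective Field Theory}

We use the Warsaw basis and the notation of \cite{GHKN}, with $\tilde C=v^2C/\Lambda^2$, $v=246$ GeV and $\tilde C^\pm=\tilde C^{(1)}\pm\tilde C^{(3)}$.
Left-handed dineutrino transitions are induced by $\tilde C^-_{lq}$ and $\tilde C^+_{\varphi q}$.
The right-handed operator of interest is
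\begin{equation}
O_{ld}^{ij}=(\bar l_L\gamma_\mu l_L)(\bar d_{Ri}\gamma^\mu d_{Rj})\,.
\end{equation}
Its diagonal entries contribute to $pp\to\ell^+\ell^-$.

\subsection{Matching onto the Weak Effective Theory}

We write the short-distance Lagrangian for $d_j\to d_i\nu\bar\nu$ as
\begin{equation}
\mathcal L=-\frac{c_0}{v^2}V_{ti}^*V_{tj}\,\big[\bar d_i\gamma_\mu(x_{ij}^{\alpha\beta}P_L+r_{ij}^{\alpha\beta}P_R)d_j\big](\bar\nu_\alpha\gamma^\mu P_L\nu_\beta)\,,\qquad
c_0=\frac{\alpha}{\pi}|C_L^{\rm SM}|=0.0157\,,
\end{equation}
with $C_L^{\rm SM}=-6.32$.
In the SM the lepton flavor matrices are $x_{ij}=\mathbf 1$ and $r_{ij}=0$.
At tree level $O_{ld}$ gives
\begin{equation}
r_{ij}=-\frac{\tilde C_{ld}^{ij}}{c_0V_{ti}^*V_{tj}}\,.
\label{eq:match}
\end{equation}

Let $\langle a,b\rangle=\frac13{\rm Re\,Tr}(a^\dagger b)$ and $\|a\|^2=\langle a,a\rangle$.
Normalized to the SM, the $B$ decay rates into a pseudoscalar $P$ and a vector $V$ are \cite{BGNS}
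\begin{equation}
R_P=\|x+r\|^2\,,\qquad
R_V=(1-\kappa_V)\|x+r\|^2+\kappa_V\|x-r\|^2=R_P-4\kappa_V\langle x,r\rangle\,.
\label{eq:rates}
\end{equation}
Here $\kappa_V$ is the share of the axial current in the SM rate, with $4\kappa_{K^*}=3.33$ \cite{AB}.
For $r=0$ one has $R_K=R_{K^*}$, which is \eqref{eq:old}.

\section{Minimal flavor violation in SMEFT}
\label{sec:MFV}

We give the flavor structure in Sec.~\ref{sec:ansatz} and treat left- and right-handed currents in Secs.~\ref{sec:LH} and \ref{sec:RH}.
Relations that hold in the presence of both follow in Sec.~\ref{sec:rel}.

\subsection{The MFV ansatz in the mass basis}
\label{sec:ansatz}

Under $U(3)_q\times U(3)_u\times U(3)_d$ the spurions transform as $Y_u\sim(3,\bar3,1)$ and $Y_d\sim(3,1,\bar3)$.
We normalize them as $\hat Y_u=Y_u/y_t$ and $\hat Y_d=Y_d/y_b$, and neglect $y_u$ and $y_c$.
In the down mass basis
\begin{equation}
\hat Y_d={\rm diag}(\epsilon_d,\epsilon_s,1)\,,\quad \epsilon_i=\frac{m_i}{m_b}\,,\qquad
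\hat Y_u\hat Y_u^\dagger=P\,,\quad P_{ij}=V_{ti}^*V_{tj}\,.
\end{equation}
The matrix $P$ projects onto the top doublet.
For $\epsilon_{d,s}\to0$, the matrix $\hat Y_d\hat Y_d^\dagger$ becomes the projector $Q$ onto the bottom doublet.
Since $PQP=|V_{tb}|^2P$ and $QPQ=|V_{tb}|^2Q$, every Hermitian series in $P$ and $Q$ reduces to
\begin{equation}
F=f_0+f_1P+f_2Q+f_3PQ+f_3^\dagger QP\,.
\label{eq:F}
\end{equation}
The $f_k$ may be arbitrary matrices in lepton flavor, Hermitian for $k=0,1,2$.
To all orders in $y_t$ and $y_b$, and to leading order in $\epsilon_{d,s}$, the coefficients of $\bar q_Lq_L$ have the form $F$.
Those of $\bar d_Rd_R$ have the form $e_1+\hat Y_d^\dagger F\hat Y_d$, with independent $f_k$.

\subsection{Left-handed currents}
\label{sec:LH}

We first return to the setup of \cite{GHKN}, where $Y_d=0$, leptons are universal, and each $\bar q_Lq_L$ coefficient equals $\tilde C(1+\gamma_aP)$ with a common $\gamma_a$.
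At tree level \cite{GHKN}
\begin{equation}
\Delta C_L=\frac\pi\alpha\gamma_a\big(\tilde C^-_{lq}+\tilde C^+_{\varphi q}\big)\,,\qquad
\Delta C_{10}=\frac\pi\alpha\gamma_a\big(\tilde C_{qe}-\tilde C^+_{lq}+\tilde C^+_{\varphi q}\big)\,.
\end{equation}

Suppose that the coefficients arise at tree level from any number of heavy scalars and fermions.
The three four-fermion coefficients then come only from the leptoquarks $S_1$, $S_3$ and $R_2$ \cite{deBlas}.
Each flavor-diagonal entry has the form
\begin{equation}
\tilde C^+_{lq}=\sigma_{S_3}\,,\qquad \tilde C^-_{lq}=\tfrac12(\sigma_{S_1}+\sigma_{S_3})\,,\qquad \tilde C_{qe}=-\tfrac12\sigma_{R_2}\,,
\end{equation}
where $\sigma_X=\sum|y|^2v^2/M^2\ge0$ sums over the states of type $X$.
Such sign rules are discussed more generally in \cite{RR}.
They hold both for a light doublet and for the top doublet, so $\gamma_a\ge-1$ unless all three coefficients vanish.
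The posterior peak at $\gamma_a\simeq-1.2$ found in \cite{GHKN} lies outside this range.

For $\gamma_a\ge0$, which includes the second peak at $1.9$, we obtain for any value of the penguin coefficient
\begin{equation}
\Delta C_L-\Delta C_{10}=\frac\pi\alpha\gamma_a\big(\tilde C^-_{lq}+\tilde C^+_{lq}-\tilde C_{qe}\big)\ge0\,.
\end{equation}
The measured $\Br(B_s\to\mu^+\mu^-)=3.32^{+0.32}_{-0.25}\cdot10^{-9}$ and the SM value $(3.66\pm0.14)\cdot10^{-9}$ \cite{AB} limit their ratio to $1.03$ at $90\%$ CL.
With $C_{10}^{\rm SM}=-4.2$ this gives $\Delta C_{10}\ge-0.06$.
As long as $C_L$ keeps its SM sign,
\begin{equation}
R_K=R_{K^*}\le(1+0.06/6.32)^2=1.02\,.
\label{eq:LH}
\end{equation}
For this class of completions, \eqref{eq:LH} sharpens the $90\%$ upper limit $R_K\le1.57$ of \cite{GHKN}.

\subsection{Right-handed currents and Drell-Yan production}
\label{sec:RH}

Consider one lepton flavor and the second order in $Y_d$, where $\tilde C_{ld}=e_1+\hat Y_d^\dagger(f_0+f_1P)\hat Y_d$.
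Dropping $\epsilon_d^2$,
\begin{align}
\tilde C_{ld}^{ss}-\tilde C_{ld}^{dd}&=\epsilon_s^2(f_0+f_1|V_{ts}|^2)\,,\nonumber\\
\tilde C_{ld}^{bb}-\tilde C_{ld}^{dd}&=f_0+f_1|V_{tb}|^2\,,\qquad
\tilde C_{ld}^{sb}=\epsilon_sf_1V_{ts}^*V_{tb}\,.
\end{align}
Eliminating $f_0$ and $f_1$ gives the sum rule
\begin{equation}
\tilde C_{ld}^{sb}=\frac{V_{ts}^*V_{tb}}{|V_{tb}|^2-|V_{ts}|^2}
\left[\frac{m_s}{m_b}\big(\tilde C_{ld}^{bb}-\tilde C_{ld}^{dd}\big)-\frac{m_b}{m_s}\big(\tilde C_{ld}^{ss}-\tilde C_{ld}^{dd}\big)\right],
\label{eq:DY}
\end{equation}
which makes no reference to the size of the MFV coefficients.
Numerically,
\begin{equation}
r_{sb}\simeq-1.2\,\big(\tilde C_{ld}^{bb}-\tilde C_{ld}^{dd}\big)+3.4\cdot10^3\,\big(\tilde C_{ld}^{ss}-\tilde C_{ld}^{dd}\big)\,.
\end{equation}

For $\tau$ leptons, the Drell-Yan limits of \cite{GHKN} on the $dd$, $ss$ and $bb$ entries are about $0.007$, $0.02$ and $0.04$.
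The choice $f_0=0$ leaves essentially only the first term of \eqref{eq:DY} and gives $|r_{sb}|\lesssim0.06$.
This is the usual $m_s/m_b$ suppression.

The situation changes for $f_1=-f_0$.
The structure is then $\hat Y_d^\dagger(1-P)\hat Y_d$, and its $bb$ entry carries the small factor
\begin{equation}
\theta^2\equiv1-|V_{tb}|^2=1.78\cdot10^{-3}\,.
\end{equation}
Because $\epsilon_s$ and $\theta$ are of similar size, so are the $ss$, $sb$ and $bb$ entries.
The value $r_{sb}=1.5$ requires only $\tilde C_{ld}^{ss}-\tilde C_{ld}^{dd}=4\cdot10^{-4}$ and $\tilde C_{ld}^{bb}-\tilde C_{ld}^{dd}=2\cdot10^{-3}$, far below the limits.
In the effective theory $f_1=-f_0$ looks like a tuning.
We show in Sec.~\ref{sec:model} that it results from the decoupling of a top partner.

\subsection{Relations between $b\to s$ and $b\to d$ modes}
\label{sec:rel}

For $i=d,s$, Eq.~\eqref{eq:F} gives $F_{ib}=(f_1+f_3)V_{ti}^*V_{tb}$.
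Hence $x_{db}=x_{sb}\equiv x$ and $r_{db}=\epsilon\,r_{sb}\equiv\epsilon\,r$, with $\epsilon=m_d/m_s$.
This scaling is known from $U(2)$ symmetries \cite{FIPY}.
Inserting it into \eqref{eq:rates} and eliminating $\langle x,r\rangle$ yields
\begin{equation}
\frac{R_\pi-R_\rho}{\kappa_\rho}=\frac{m_d}{m_s}\,\frac{R_K-R_{K^*}}{\kappa_{K^*}}\,.
\label{eq:sum}
\end{equation}

We can also bound $R_\pi$ by itself.
Write $2(x+\epsilon r)=(1+\epsilon)(x+r)+(1-\epsilon)(x-r)$ and apply the Cauchy-Schwarz inequality with the weights $1-\kappa_{K^*}$ and $\kappa_{K^*}$.
Then
\begin{equation}
R_\pi\le\frac14\left[\frac{(1+\epsilon)^2}{1-\kappa_{K^*}}+\frac{(1-\epsilon)^2}{\kappa_{K^*}}\right]R_{K^*}=1.92\,R_{K^*}<4.1\,,
\label{eq:pi}
\end{equation}
where the last step uses the Belle limit $R_{K^*}<2.14$.
The first inequality is saturated when $(1-\kappa_{K^*})(1-\epsilon)(x+r)=\kappa_{K^*}(1+\epsilon)(x-r)$.
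Eqs.~\eqref{eq:sum} and \eqref{eq:pi} hold to leading order in the light Yukawas, for any lepton flavor structure and any size of $r$.

\section{A renormalizable model}
\label{sec:model}

\subsection{Fields and couplings}

We add two sets of scalar leptoquarks $\tilde R_2\sim(3,2,1/6)$.
The first, $R_d$, is a triplet of $U(3)_d$, and the second, $R_q$, is a triplet of $U(3)_q$.
With baryon number conserved, we take
\begin{align}
-\mathcal L\supset{}&\Big[\bar d_R\big(\lambda+\lambda'\hat Y_d^\dagger\hat Y_d\big)R_d^T\,i\tau^2\,l_\tau+\mu^2R_q^\dagger\hat Y_dR_d+{\rm h.c.}\Big]\nonumber\\
&+M_d^2R_d^\dagger R_d+R_q^\dagger\big(m^2+M_t^2\hat Y_u\hat Y_u^\dagger\big)R_q\,,
\label{eq:L}
\end{align}
where the transpose refers to $SU(2)_L$.
All parameters are real, and quark flavor is broken only by $Y_u$ and $Y_d$.
The couplings in the mass basis are $\lambda_i=\lambda+\lambda'\epsilon_i^2$, so that $\lambda_d\simeq\lambda_s\simeq\lambda$ and $\lambda_b=\lambda+\lambda'$.

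For $\lambda'=0$ the normalization of $Y_d$ can be absorbed into the mass parameter $\mu^2$, and the bottom Yukawa may have its SM size.
A value $\lambda'=\mathcal O(1)$ corresponds to general MFV \cite{GMFV}, where $m_b/m_t$ is small for a flavor-blind reason.
We couple only to the third lepton generation.\footnote{This is compatible with leptonic MFV if the scalars also carry a $U(3)_e$ index and couple to $Y_e^\dagger l$. The contribution to $b\to s\mu\mu$ is then suppressed by $m_\mu^2/m_\tau^2$. We do not study the additional copies.}

\subsection{Matching onto the SMEFT}

In the basis $(R_d,R_q)$ the mass matrix is
\begin{equation}
\mathcal M^2=\begin{pmatrix}M_d^2&\mu^2\hat Y_d^\dagger\\ \mu^2\hat Y_d&m^2+M_t^2P\end{pmatrix}.
\end{equation}
Tree-level exchange and a Fierz transformation generate $O_{ld}$ alone, with
\begin{equation}
\tilde C_{ld}^{ij}=-\frac{v^2}{2}G_{ij}\,,\qquad G_{ij}=\lambda_i\lambda_j\big[(\mathcal M^2)^{-1}\big]_{ij}\,,
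\end{equation}
where $i,j$ run over the $R_d$ block.
Since $P^2=P$, we have $(m^2+M_t^2P)^{-1}=[1-(1-\xi)P]/m^2$, and the Schur complement gives
\begin{equation}
G_{ij}=\frac{\lambda_i\lambda_j}{M_d^2}(K^{-1})_{ij}\,,\qquad
K=1-t\,\hat Y_d^\dagger\big[1-(1-\xi)P\big]\hat Y_d\,,
\label{eq:K}
\end{equation}
with
\begin{equation}
t=\frac{\mu^4}{M_d^2m^2}\,,\qquad\xi=\frac{m^2}{m^2+M_t^2}\,.
\end{equation}
All squared masses are positive if and only if $K$ is positive.

The mechanism can be read off from $K_{bb}=1-t(\theta^2+\xi|V_{tb}|^2)$.
For a nearly degenerate $R_q$ multiplet, positivity forces $t\lesssim1$.
If the top partner is heavy, $\xi\lesssim\theta^2$, the projector $1-P$ appears without any cancellation between parameters, and $t$ can reach several hundred.
No dimensionless coupling grows in this limit.

We invert $K$ exactly in Sec.~\ref{sec:aux}.
With $k_i=1-t\epsilon_i^2$, Eq.~\eqref{eq:match} gives for the $\nu_\tau$ entry
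\begin{equation}
r_{sb}=-\frac{v^2}{2c_0M_d^2}\,\frac{\lambda_s\lambda_b\,t(1-\xi)\,\epsilon_s\,k_d}{\det K}\,,\qquad
\frac{r_{db}}{r_{sb}}=\frac{m_d}{m_s}\frac{\lambda_dk_s}{\lambda_sk_d}\,,\qquad
\frac{r_{ds}}{r_{sb}}=\frac{m_d}{m_b}\frac{\lambda_dk_b}{\lambda_bk_d}\,.
\label{eq:r}
\end{equation}
Three consequences follow.

First, the factor $t$ compensates $\epsilon_s$ in $r_{sb}$.
For $\epsilon_d\to0$ one has $|\tilde C_{ld}^{sb}|^2/(\tilde C_{ld}^{ss}\tilde C_{ld}^{bb})=|K_{sb}|^2/(K_{ss}K_{bb})$.
This ratio vanishes at $t=0$ and tends to one as $t$ approaches the first zero of $\det K$.
It therefore covers the interval $[0,1)$, whose upper end is the Cauchy-Schwarz limit for scalar leptoquarks with no flavor symmetry at all.

Second, $r_{sb}$ is negative for $\lambda'=0$ and positive for $\lambda\lambda_b<0$.
All $r_{ij}$ are real, so there is no new CP phase.

Third, the other transitions remain under control.
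The scaling of Sec.~\ref{sec:rel} holds up to the factor $k_s$, a correction of higher order in $\epsilon_s$.
From $t<1/\theta^2$ we find $|r_{ds}/r_{sb}|<0.53\,|\lambda/\lambda_b|$, and $r_{ds}>0$ whenever $t>1$ and $M_t^2>0$.

\subsection{$B_s$ mixing}

Box diagrams with $\tau$ and $\nu_\tau$ give
\begin{equation}
\mathcal L^{\rm mix}=-\frac{(\bar s_R\gamma_\mu b_R)^2}{64\pi^2}\int_0^\infty dk^2\,G_{sb}(k^2)^2\,,
\end{equation}
where $G(k^2)$ is $G$ with $\mathcal M^2\to\mathcal M^2+k^2$.
This is the single-doublet result \cite{MNST} summed over all pairs of mass eigenstates.
The SM coefficient of $(\bar s_L\gamma_\mu b_L)^2$ is $-m_W^2S_0(V_{ts}^*V_{tb})^2/(8\pi^2v^4)$, and both operators have the same matrix element.
Therefore
\begin{equation}
\frac{\Delta m_s^{\rm NP}}{\Delta m_s^{\rm SM}}=\frac{c_0^2\,r_{sb}^2\,I}{2m_W^2S_0}\,,\qquad
I=\int_0^\infty dk^2\left[\frac{G_{sb}(k^2)}{G_{sb}(0)}\right]^2 .
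\label{eq:mix}
\end{equation}
We omit QCD running above the top mass, which would reduce this slightly.

\section{Comparison with data}
\label{sec:data}

\subsection{Benchmarks and constraints}

We choose
\begin{equation}
\lambda=1\,,\quad M_d=5~{\rm TeV}\,,\quad m=3~{\rm TeV}\,,\quad M_t=150~{\rm TeV}\,,\quad\mu=15.4~{\rm TeV}\,,
\end{equation}
so that $t=250$, $\xi=4\cdot10^{-4}$ and $\det K=0.379$.
The six doublets have masses of $1.74$, $3.0$, $5.0$, $5.0$, $5.4$ and $150$ TeV.
Eq.~\eqref{eq:r} gives $r_{sb}=-0.944\,\lambda_b$ and $r_{ds}=0.22$.
Benchmark A has $\lambda_b=-1.6$, and benchmark B has $\lambda_b=1$, that is, $\lambda'=0$.
The results are collected in Tab.~\ref{tab:res}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|ccc|c|}
\hline
 & SM & A & B & Data\\
\hline
$r_{sb}$ & $0$ & $1.51$ & $-0.94$ & \\
$\Br(B^+\to K^+\nu\bar\nu)\cdot10^6$ & $4.34$ & $12.0$ & $2.9$ & $23\pm7$ (average $13\pm4$)\\
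$\Br(B^0\to K^{*0}\nu\bar\nu)\cdot10^6$ & $8.4$ & $9.2$ & $14.4$ & $<18$\\
Ratio in \eqref{eq:old} & $0.52$ & $1.31$ & $0.20$ & \\
$R_\pi$ & $1$ & $1.05$ & $0.97$ & \\
$\Br(K^+\to\pi^+\nu\bar\nu)\cdot10^{11}$ & $8.1$ & $8.9$ & $8.9$ & $9.6^{+1.9}_{-1.8}$\\
$\Br(K_L\to\pi^0\nu\bar\nu)/\Br_{\rm SM}$ & $1$ & $1.16$ & $1.16$ & \\
$\Delta m_s^{\rm NP}/\Delta m_s^{\rm SM}$ & $0$ & $0.033$ & $0.013$ & $-0.026\pm0.034$\\
$\tilde C_{ld}^{dd}\cdot10^3$ & $0$ & $-1.2$ & $-1.2$ & $[-6.5,6.3]$\\
$\tilde C_{ld}^{ss}\cdot10^3$ & $0$ & $-1.5$ & $-1.5$ & $[-19,19]$\\
$\tilde C_{ld}^{bb}\cdot10^3$ & $0$ & $-7.5$ & $-2.9$ & $[-38,36]$\\
\hline
\end{tabular}
\caption{Central values for the two benchmarks. Dineutrino data are from \cite{BelleII,Belle,NA62} and $\Delta m_s$ from \cite{ABLR}. The last three rows show the $90\%$ intervals from $pp\to\tau^+\tau^-$ \cite{GHKN}.}
\label{tab:res}
\end{table}

The Drell-Yan coefficients lie well inside their intervals.
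The lightest doublet is above the pair-production limit of about $1.5$ TeV for decays to $b\tau$ \cite{ATLAS}.
These are comparisons with published limits, and we have not recast the searches.
Through a $\tau$ loop the model also induces $|C_9'|\simeq\frac{\alpha}{3\pi}|r_{sb}C_L^{\rm SM}|\ln(M^2/m_b^2)\simeq0.1$ for light leptons, where $M$ is the lightest mass.

The tightest constraint is $\Delta m_s$, as for $\tilde R_2$ models with free couplings \cite{MNST}.
Benchmark A lies $1.7\sigma$ from the measurement, and the $2\sigma$ range corresponds to $|r_{sb}|\lesssim1.7$ for this spectrum.

\subsection{Predictions of dineutrino branching ratios}

With $x=\mathbf1$ and only the $\nu_\tau$ entry of $r$ switched on, Eq.~\eqref{eq:rates} becomes
\begin{equation}
R_K=1+\frac{r_{sb}^2+2r_{sb}}{3}\,,\qquad R_{K^*}=1+\frac{r_{sb}^2-1.33\,r_{sb}}{3}\,.
\end{equation}
The Belle limit requires $r_{sb}>-1.3$.
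The ratio $R_K/R_{K^*}$ increases monotonically between $r_{sb}=-\sqrt3$ and $\sqrt3$.
Varying $\lambda_b$ over the allowed range $-1.3\le r_{sb}\lesssim1.7$, we obtain
\begin{equation}
0.17\le\frac{\Br(B^+\to K^+\nu\bar\nu)}{\Br(B^0\to K^{*0}\nu\bar\nu)}\le1.32\,,\qquad
2.9\cdot10^{-6}\le\Br(B^+\to K^+\nu\bar\nu)\lesssim1.4\cdot10^{-5}\,,
\label{eq:new}
\end{equation}
for central hadronic inputs.

By \eqref{eq:mix}, the limit on $r_{sb}$ scales inversely with the masses.
Lowering the whole spectrum until the lightest state is at $1.5$ TeV allows $r_{sb}=2.0$.
This gives $\Br(B^+\to K^+\nu\bar\nu)=1.6\cdot10^{-5}$, one standard deviation below the Belle II value, and $\Br(B^0\to K^{*0}\nu\bar\nu)=1.2\cdot10^{-5}$.
In contrast, with $r=0$ the $K^*$ limit caps the $K^+$ mode at $0.93\cdot10^{-5}$.

The kaon entries of Tab.~\ref{tab:res} follow from $\Br(K^+\to\pi^+\nu\bar\nu)=[5.74+2.35(1+0.76\,r_{ds})^2]\cdot10^{-11}$ \cite{AB} and from $[2+(1+r_{ds})^2]/3$ for the normalized $K_L$ rate.
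Both kaon modes increase.
The signature of the model is thus a large change of $B\to K\nu\bar\nu$ together with a change of a few percent in $B\to\pi\nu\bar\nu$.

\section{Conclusions}
\label{sec:concl}

We derive the MFV predictions for dineutrino decays with the down-type Yukawas included.
The fixed ratio \eqref{eq:old} turns out to rest on an assumption about the size of the expansion coefficients.
The sum rule \eqref{eq:DY} shows that Drell-Yan data do not enforce this assumption, and the model \eqref{eq:L} violates it at weak coupling.
The resulting range \eqref{eq:new} contains the experimental average for $B^+\to K^+\nu\bar\nu$.
Heavy NP with MFV can therefore produce a large excess in this mode while $B\to K^*\nu\bar\nu$ stays close to the SM.
The relations \eqref{eq:sum} and \eqref{eq:pi} remain as tests of the flavor symmetry.

The mechanism needs a top partner about $50$ times heavier than the rest of its multiplet.
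Like any hierarchy among scalar masses, this one is not protected against large quartic couplings.
The sign favored by Belle II also needs a bottom spurion of order one, and $B_s$ mixing keeps the rate below the Belle II central value.

We have not performed a global fit, and we do not improve the limits of \cite{GHKN} on individual Wilson coefficients.
Future fits could include the structure $\hat Y_d^\dagger(1-P)\hat Y_d$ as an independent direction.
It can be probed with $pp\to\tau^+\tau^-$ data and with leptoquark searches in the range of $1.5$ to $2$ TeV.

\section{Auxiliary information}
\label{sec:aux}

\subsection{Inversion of the mass matrix}

Let $u_i=\epsilon_iV_{ti}^*$ and $t'=t(1-\xi)$.
Then $K={\rm diag}(k_i)+t'uu^\dagger$.
For $k_i\ne0$ the formulas for a rank-one update give
\begin{equation}
\det K=k_dk_sk_b\Big(1+t'\sum_i\frac{|u_i|^2}{k_i}\Big)\,,\qquad
(K^{-1})_{ij}=-\frac{t'\,u_iu_j^*\,k_n}{\det K}\quad(i\ne j)\,,
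\end{equation}
where $n$ is the remaining flavor.
The case $k_i=0$ follows by continuity.
Inserting this into \eqref{eq:K} and \eqref{eq:match} gives \eqref{eq:r}.

For $\epsilon_d=0$,
\begin{equation}
\det K=(1-t\epsilon_s^2)\big[1-t(\theta^2+\xi|V_{tb}|^2)\big]-t(t-1)(1-\xi)\,\epsilon_s^2|V_{ts}|^2\,.
\end{equation}
The diagonal entries of $K^{-1}$ are then $1$, $K_{bb}/\det K$ and $K_{ss}/\det K$.
For the benchmarks, $K_{bb}=0.455$ and $K_{ss}=0.914$.

Using $\det\mathcal M^2=M_d^6m^4(m^2+M_t^2)\det K$, we find for $\epsilon_d=0$
\begin{equation}
\frac{G_{sb}(k^2)}{G_{sb}(0)}=\frac{(1+k^2/M_d^2)(1+k^2/m^2)}{\prod_a(1+k^2/M_a^2)}\,,
\end{equation}
where $M_a^2$ are the eigenvalues of $\mathcal M^2$.
For the benchmarks they are $3.01$, $8.95$, $24.6$, $25$, $28.9$ and $2.25\cdot10^4$ in TeV$^2$.
The numerator cancels the second and fourth factors to good accuracy, and the last factor is negligible.
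We replace the third and fifth eigenvalues by their mean $b=26.6$ TeV$^2$.
With $a=3.01$ TeV$^2$ and $\rho=a/b$,
\begin{equation}
I\simeq\frac{a}{(1-\rho)^5}\int_\rho^1dw\,\Big(1-\frac\rho w\Big)^4=1.74~{\rm TeV}^2\,.
\end{equation}

\subsection{Numerical input}

We use $\alpha=1/128$, $\epsilon_s=0.0186$, $m_d/m_s=0.050$, $|V_{ts}|=0.0413$, $|V_{td}|=0.0086$, $m_W=80.4$ GeV and $S_0=2.31$.
The SM branching ratios $(4.34\pm0.23)\cdot10^{-6}$ for $K^+$ and $(8.4\pm1.1)\cdot10^{-6}$ for $K^{*0}$ are those of \cite{GHKN}.
For $B_s$ mixing we compare $\Delta m_s^{\rm SM}=(18.23\pm0.63)$ ps$^{-1}$ with the measured $17.765$ ps$^{-1}$ \cite{ABLR}.

The neglected charm Yukawa shifts one eigenvalue of the $R_q$ mass term by $M_t^2y_c^2/y_t^2\simeq0.03\,m^2$.
For $b\to s$ this can be absorbed into $m^2$, and we estimate that it changes $r_{db}$ and $r_{ds}$ by a few percent.

\end{document}
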